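\documentclass[oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\mb}{\partial_*}
\newcommand{\gp}[3]{\langle #1,#2\rangle_{#3}}
\newcommand{\Out}{\operatorname{Out}}

\title{Stable Maps on the Morse Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ and $Y$ be proper, cocompact geodesic spaces with at least three Morse boundary points. A quasi-isometry $X\to Y$ induces a bijection $f:\mb X\to\mb Y$ which is \emph{bistable}, that is, $f$ and $f^{-1}$ are $2$-stable. The known converses assume that $f$ is a homeomorphism and that both $f$ and $f^{-1}$ satisfy a metric condition. We show that for a bistable bijection any one of these conditions on $f$ alone suffices, and so does equicontinuity. If no stable subset coarsely separates $X$, then no metric condition is needed: every continuous bistable bijection is induced by a quasi-isometry, and every bistable bijection is close to one so induced. The last property characterizes these spaces among the non-hyperbolic ones. Examples include mapping class groups, $\Out(F_n)$, and Artin groups with connected defining graph.
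\end{abstract}

\maketitle

\section{Introduction}

The boundary of a hyperbolic group remembers the large-scale geometry of the group, provided that one keeps more than its topology. Paulin \cite{Pau} showed that a homeomorphism between two such boundaries comes from a quasi-isometry when it and its inverse are quasi-M\"obius. Bonk and Schramm \cite{BS} proved a related theorem for power quasisymmetries.

For a general proper geodesic space $X$, a substitute for the Gromov boundary is the Morse boundary $\mb X$ of Charney--Sultan \cite{CS} and Cordes \cite{Cor}. Charney, Cordes and Murray carried Paulin's theorem over to this setting; see also Mousley and Russell \cite{MR}. Liu then used the visual metrics of Cordes and Hume \cite{CH} to obtain three further criteria.

\begin{thm}[\cite{CCM,Liu}]\label{old}
Let $X$ and $Y$ be proper, cocompact geodesic spaces with $|\mb X|\ge3$. For a homeomorphism $f:\mb X\to\mb Y$, being induced by a quasi-isometry is equivalent to each of the following: $f$ and $f^{-1}$ are bih\"older; $f$ and $f^{-1}$ are quasisymmetric; $f$ and $f^{-1}$ are strongly quasi-conformal; $f$ and $f^{-1}$ are $2$-stable and quasi-M\"obius.
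\end{thm}

Han and Liu \cite[Theorem 1.4]{HL} recently proved a theorem of the same form for center-exhaustive spaces, which need not be cocompact.

Each criterion in Theorem \ref{old} has two parts. The first says that $f$ and $f^{-1}$ are $2$-stable: they take pairs joined by uniformly Morse geodesics to pairs joined by uniformly Morse geodesics. This is built into Liu's definitions, by \cite[Proposition 3.6]{Liu}. We call such a bijection \emph{bistable}. The second part is a metric estimate for both $f$ and $f^{-1}$. We show that half of the second part is always redundant, and that for many groups all of it is.

A subset of $X$ is \emph{stable} if the geodesics between its points have a common Morse gauge. We call $X$ \emph{inseparable} if no stable subset coarsely separates it (Definition \ref{sepdef}).

\begin{thm}[\bf Main theorem]\label{main}
Let $X$ and $Y$ be proper, cocompact geodesic spaces with $|\mb X|\ge3$. For a bistable bijection $f:\mb X\to\mb Y$, the following are equivalent.
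\begin{enumerate}
\item $f$ is induced by a quasi-isometry.
\item $f$ is equicontinuous.
\item $f$ is H\"older.
\item $f$ is quasisymmetric.
\item $f$ is strongly quasi-conformal.
\item $f$ is quasi-M\"obius.
\end{enumerate}
If $X$ is inseparable, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{6}
\item $f$ is continuous.
\end{enumerate}
\end{thm}

In (2)--(6), continuity is not assumed separately and no estimate is imposed on $f^{-1}$. This part of the theorem also holds for center-exhaustive spaces of bounded geometry (Remark \ref{ce}).

Condition (7) is a non-hyperbolic phenomenon. Every homeomorphism of the boundary of a hyperbolic group is bistable, and for a free group or a surface group most of them do not come from quasi-isometries. In an inseparable space, the Morse gauges alone locate the points of the interior. Even the topology is then unnecessary for recovering the space, and this happens for no other non-hyperbolic spaces. Closeness in the next statement is measured by Morse gauges (Definition \ref{stabledef}).

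\begin{thm}\label{coarse}
Let $X$ be a proper, cocompact, non-hyperbolic geodesic space with $|\mb X|\ge3$. The following are equivalent.
\begin{enumerate}
\item $X$ is inseparable.
\item For every proper, cocompact geodesic space $Y$, every bistable bijection $\mb X\to\mb Y$ is close to the boundary map of a quasi-isometry $X\to Y$.
\item Statement \textup{(2)} holds for $Y=X$.
\end{enumerate}
\end{thm}

\begin{cor}\label{groups}
Let $G$ be one of the following groups:
\begin{itemize}
\item the extended mapping class group of $S_{g,n}$, where $3g-3+n\ge2$;
\item $\Out(F_n)$, where $n\ge3$;
\item an Artin group with connected defining graph and $|\mb G|\ge3$.
\end{itemize}
A finitely generated group $H$ is quasi-isometric to $G$ if and only if there is a bistable bijection $\mb G\to\mb H$. Every continuous such bijection is induced by a quasi-isometry. In the first case, if $(g,n)\ne(1,2)$, every bistable homeomorphism of $\mb G$ is induced by an element of $G$.
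\end{cor}

The remaining hypotheses in Theorem \ref{main} are needed. The $2$-stability of $f^{-1}$ cannot be dropped (Example \ref{onesided}). Bistability cannot be dropped from (7), since all right-angled Artin groups other than free groups and direct products have homeomorphic Morse boundaries \cite{CCS}. Finally, (7) does not imply (1) for $\bbZ^2*\bbZ$ (Proposition \ref{flex}).

We do not determine all the spaces for which (7) implies (1). Inseparability is not necessary for this, because Kapovich and Kleiner \cite{KK} constructed a hyperbolic group all of whose boundary homeomorphisms come from group elements.

Section 2 collects the geometry of stable sets. Section 3 introduces the classes of boundary maps and compares them. In Section 4 we extend boundary maps to the interior and prove the main theorem. Section 5 completes the proofs of Theorem \ref{coarse} and Corollary \ref{groups}.

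\section{Preliminaries}

All spaces are proper and geodesic. Balls $B(x,r)$ and neighborhoods $\mathcal N_r(K)$ are closed. We fix a basepoint $o\in X$. When $X$ is cocompact, we also fix a group $G$ of isometries and a number $R_0$ with $G\cdot B(o,R_0)=X$.

\subsection{The Morse boundary and stable sets}
A geodesic is \emph{$N$-Morse} if each $(\lambda,\epsilon)$-quasi-geodesic with endpoints on it stays within $N(\lambda,\epsilon)$ of it. The function $N$ is called a \emph{gauge}. The Morse boundary $\mb X$ is the set of asymptotic classes of Morse rays. It is topologized as the direct limit, over all $N$, of the spaces of classes of $N$-Morse rays from $o$; see \cite{Cor}. Put $\overline X=X\cup\mb X$.

For $u,v\in\overline X$, write $u\sim_Nv$ if $u=v$ or if every geodesic from $u$ to $v$ is $N$-Morse. A set $S\subset\overline X$ is \emph{$N$-stable} if $u\sim_Nv$ for all $u,v\in S$. It is \emph{stable} if it is $N$-stable for some $N$. For a family of pairs, we say that $u\sim v$ \emph{uniformly} if one gauge works for the whole family.

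\begin{lem}[{\cite{Cor}, \cite[Section 2]{CCM}, \cite[Section 2]{Liu}}]\label{basic}
Any two distinct points of $\overline X$ are joined by a geodesic, and finite subsets of $\overline X$ are stable. Given $N$ and $r$, there are $N'$ and $\delta_0$ with the following properties.
\begin{enumerate}
\item The union of two $N$-stable sets with a common point is $N'$-stable.
\item If $S$ is $N$-stable, then adjoining to $S$ the $r$-neighborhoods of $S\cap X$ and of all geodesics between points of $S$ gives an $N'$-stable set.
\item Triangles with vertices in an $N$-stable set are $\delta_0$-slim. Two geodesics with the same endpoints in such a set are at Hausdorff distance at most $\delta_0$.
\end{enumerate}
\end{lem}

We use this lemma freely. It shows that finite unions of stable sets are stable. It also shows that, for $K$ stable and $N$ fixed, the set of points $\sim_N$-related to some point of $K$ is stable. The space $X$ itself is stable if and only if it is hyperbolic.

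\subsection{Products and centers}
For $x\in X$ and $u,v\in\overline X$, let $\gp uvx$ be the least distance from $x$ to a geodesic joining $u$ and $v$. We set $\gp aax=\infty$ for $a\in\mb X$. This quantity is $1$-Lipschitz in $x$. On an $N$-stable set it agrees with the Gromov product up to an error depending only on $N$. By \cite[Lemmas 2.15 and 2.16]{Liu}, a sequence $a_n$ converges to $a$ in $\mb X$ if and only if $\{a_n\}$ is stable and $\gp{a_n}ao\to\infty$.

A \emph{triple} is a three-element subset $T$ of $\overline X$. A point $x$ is an \emph{$s$-center} of $T$ if $\gp uvx\le s$ for all distinct $u,v\in T$. Let $s_T$ be the infimum of those $s$ for which an $s$-center exists. As in \cite{CCM,Liu}, we write $E(T)$ for the set of $(s_T+1)$-centers.

\begin{lem}\label{tree}
For every $N$ there is $\delta\ge1$ such that the following holds for every $N$-stable set $S$. Let $u,v,w\in S$ and $x,x'\in S\cap X$. Let $\sigma:[0,D]\to X$ be a geodesic from $x$ to $x'$, and put $\tau(u)=\gp{x'}ux\in[0,D]$.
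\begin{enumerate}
\item $\gp uwx\ge\min\{\gp uvx,\gp vwx\}-\delta$.
\item $|\gp{x'}ux+\gp xu{x'}-D|\le\delta$.
\item If $\tau(u)+\delta\le t\le\tau(v)-\delta$, then every geodesic from $u$ to $v$ passes within $\delta$ of $\sigma(t)$.
\item For a triple $T\subset S$, the points of $E(T)$ are $\delta$-centers. If $x$ and $x'$ are both $s$-centers of $T$, then $D\le2s+3\delta$.
\end{enumerate}
These statements remain true when $\delta$ is increased.
\end{lem}

\begin{proof}
Part (1) is slimness. Slimness also gives a point of $\sigma$ within $\delta_0$ of both $[x,u]$ and $[x',u]$, which proves the upper bound in (2). For the lower bound, let $q\in[x',u]$ and $q'\in[x,u]$. If $u\in X$, the triangle inequality gives
\[
d(x,q')+d(x',q)\le d(x,q)+d(x',q'),
\]
and hence $D\le d(x,q)+d(x',q')$. If $u\in\mb X$, replace $u$ by two points far out on the two rays and within $\delta_0$ of each other. The same computation then has an error of at most $2\delta_0$.

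For (3), let $\delta_1$ satisfy (1) and (2) for $S\cup\sigma$. The point $z=\sigma(t)$ is within $2\delta_0$ of one of $[x,u]$, $[u,v]$, $[v,x']$. In the first case, (2) gives $\gp zux\ge t-2\delta_0-\delta_1$. Since $\gp{x'}zx=t$, part (1) gives $\tau(u)\ge t-2\delta_0-2\delta_1$. In the third case $\tau(v)\le t+2\delta_0$. Both cases are excluded once $\delta>2\delta_0+2\delta_1$.

The first assertion of (4) follows from slimness. For the second, (1) shows that at most one $u\in T$ has $\gp{x'}ux>s+\delta$, and at most one has $\gp xu{x'}>s+\delta$. Apply (2) to a remaining point of $T$.
\end{proof}

We record one more consequence of (1) and (2). Suppose that $x$ and $x'$ are $\delta$-centers of triples $T\subset S$ and $T'\subset S$ respectively. Then
\begin{equation}\label{ends}
\tau\le2\delta\ \text{ at two points of }T,\qquad \tau\ge D-3\delta\ \text{ at two points of }T'.
\end{equation}

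\subsection{Fellow travelling}
The next lemma is a standard property of Morse geodesics; compare \cite[Section 2]{Cor}. What matters for us is that $C_N$ does not depend on $r$.

\begin{lem}\label{middle}
Let $\alpha$ be an $N$-Morse geodesic, let $\beta$ be any geodesic, and put $C_N=2N(3,0)$. Suppose that $p,q\in\alpha$ lie within $r$ of $\beta$. If $m\in\alpha$ lies between $p$ and $q$, at distance more than $3r+C_N$ from both, then $d(m,\beta)\le C_N$.
\end{lem}

\begin{proof}
Let $p',q'$ be nearest points of $\beta$ to $p,q$, and let $\lambda$ be the path $[p,p']\cup[p',q']_\beta\cup[q',q]$. For two points on consecutive pieces, the nearest point property bounds the length between them by three times their distance. For points on the first and last pieces, the length is at most $d(p,q)+4r$ and the distance is at least $d(p,q)-2r$. As $d(p,q)>6r$, the path $\lambda$ is a $(3,0)$-quasi-geodesic.

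The point $m$ cuts $\alpha$ into two halves. By connectedness, some $w\in\lambda$ lies within $N(3,0)$ of both halves, so $d(m,w)\le C_N$. The two short pieces of $\lambda$ are farther than $C_N$ from $m$. Hence $w\in\beta$.
\end{proof}

\begin{lem}\label{neck}
For every $N$ there are a gauge $N^*\ge N$ and a function $r\mapsto L(N,r)$ with the following property. Let $u\sim_Nv$ and $u'\sim_Nv'$, and let $\alpha$ and $\beta$ be geodesics joining these pairs.
\begin{enumerate}
\item If $\alpha$ and $\beta$ both pass within $r$ of two points $z,z'$ with $d(z,z')\ge L(N,r)$, then $\alpha\cup\beta\cup\{u,v,u',v'\}$ is $N^*$-stable.
\item If $d(u,u')\le r$, $d(v,v')\le r$ and $u\not\sim_{N^*}u'$, then $d(u,v)<L(N,r)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $L(N,r)=14r+2C_N+1$. Under the hypothesis of (1), Lemma \ref{middle}, with $2r$ in place of $r$, shows that $d(\alpha,\beta)\le C_N$. Lemma \ref{basic} then gives a gauge $N^*$ depending only on $N$. Part (2) follows from (1) with $z=u$ and $z'=v$.
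\end{proof}

In a non-hyperbolic space, pairs to which part (2) applies occur everywhere.

\begin{lem}\label{bad}
Let $X$ be cocompact and not hyperbolic. For every gauge $M$ there is $r$ such that, for each $x\in X$, there are $p_1,p_2,p_3\in Go\cap B(x,r)$ for which no two of $x,p_1,p_2,p_3$ are $\sim_M$-related.
\end{lem}

\begin{proof}
The orbit $Go$ is not stable, since $X$ is not. So it is not covered by finitely many stable sets. Choose $p_1,p_2,p_3\in Go$ in turn, each $\sim_M$-related neither to a point of $B(o,R_0)$ nor to an earlier $p_i$. This handles $x\in B(o,R_0)$. The general case follows by translation.
\end{proof}

\subsection{Coarse separation}

\begin{defn}\label{sepdef}
A set $K\subset X$ \emph{coarsely separates} $X$ if $X\setminus K=A\sqcup B$, where every path from $A$ to $B$ meets $K$, and each of $A$ and $B$ contains points arbitrarily far from $K$. The space $X$ is \emph{inseparable} if no stable subset coarsely separates it.
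\end{defn}

Coarse separation by a different class of sets, those of subexponential growth, is studied in \cite{BGT}.

\begin{lem}\label{D}
An unbounded inseparable space $X$ has the following property.
\begin{itemize}
\item[(D)] $X$ is not stable, and for every stable $K\subset X$ there is a stable $K'\subset X$ such that any two points of $X\setminus K'$ are joined by a path in $X\setminus K$.
\end{itemize}
\end{lem}

\begin{proof}
The union of the spheres of radii $2^n$ about $o$ coarsely separates $X$, so $X$ is not stable. Let $K$ be stable and nonempty. Then $d(\cdot,K)$ is unbounded on $X$. Suppose it were bounded on each path component of $X\setminus K$. We could then choose distinct components on which its supremum tends to infinity, and put them alternately into $A$ and $B$, with all other components in $B$. This contradicts inseparability. So $d(\cdot,K)$ is unbounded on some component. By inseparability, all the other components lie in one neighborhood $K'=\mathcal N_\rho(K)$.
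\end{proof}

\section{Maps between Morse boundaries}

\subsection{Bistable maps and their extensions}

\begin{defn}\label{stabledef}
A map $F$ from a subset of $\overline X$ to $\overline Y$ is \emph{$2$-stable} if for every $N$ there is $N'$ such that $u\sim_Nv$ implies $F(u)\sim_{N'}F(v)$. A bijection $f:\mb X\to\mb Y$ is \emph{bistable} if $f$ and $f^{-1}$ are $2$-stable.

Two maps $f,f':\mb X\to\mb Y$ are \emph{close} if for every $N$ there is $N'$ such that $f(a)\sim_{N'}f'(a)$ whenever $a\sim_Nx$ for some $x\in X$.
\end{defn}

A quasi-isometry $h:X\to Y$ induces a bistable homeomorphism $\mb h$, and the map $h\cup\mb h:\overline X\to\overline Y$ is $2$-stable \cite{Cor,CCM}.

Following \cite{HL}, call $X$ \emph{center-exhaustive} if there are $N$ and $s$ such that each $x\in X$ is an $s$-center of an $N$-stable triple $T_x\subset\mb X$. A cocompact space with $|\mb X|\ge3$ is center-exhaustive. We fix the triples $T_x$ and points $a_x\in T_x$. Then $x\sim a_x$ uniformly, and $x$ is at uniformly bounded distance from the points of $E(T_x)$.

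Let $X$ and $Y$ be center-exhaustive and let $f$ be bistable. We use Paulin's construction, as adapted in \cite{CCM,Liu}. Extend $f$ to $F:\overline X\to\overline Y$ by choosing
\[
F(x)\in E(f(T_x))\qquad(x\in X).
\]
Extend $f^{-1}$ to $F':\overline Y\to\overline X$ in the same way.

\begin{lem}\label{ext}
The maps $F$ and $F'$ are $2$-stable, and $F'F(u)\sim u$ and $FF'(v)\sim v$ uniformly. Consequently, for every $N$ there is $N'$ such that $F(u)\sim_NF(v)$ implies $u\sim_{N'}v$. The same holds for $F'$.
\end{lem}

\begin{proof}
Put $a_u=u$ for $u\in\mb X$. Then $u\sim a_u$ and $F(u)\sim f(a_u)$, uniformly in $u\in\overline X$. Since $f$ is $2$-stable, so is $F$. The same argument applies to $F'$. It follows that $F'F(u)\sim F'(f(a_u))=a_u\sim u$ uniformly, and likewise for $FF'$. For the last assertions, apply $F'$ or $F$.
\end{proof}

\subsection{Metric conditions}
For $x\in X$ and a gauge $N$, the points joined to $x$ by $N$-Morse geodesics form a hyperbolic set $X^{(N)}_x$. Its boundary $\partial X_x^{(N)}$ is a subset of $\mb X$, and $\partial X_x^{(N)}\cup\{x\}$ is stable with a gauge depending only on $N$. Conversely, $\{a\in\mb X: a\sim_Nx\}$ lies in $\partial X_x^{(N')}$ for some $N'$ depending only on $N$. There is a visual metric $d_x\le1$ on $\partial X_x^{(N)}$ with
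\begin{equation}\label{visual}
C^{-1}e^{-\epsilon\gp abx}\le d_x(a,b)\le Ce^{-\epsilon\gp abx},
\end{equation}
where $C$ and $\epsilon>0$ depend only on $N$. See \cite{CH} and \cite[Section 2]{Liu}.

Let $f$ be a $2$-stable bijection, and fix gauges $N_0$ and $N$. For each $N_0$-stable triple $T\subset\mb X$, each $x\in E(T)$ and each $y\in E(f(T))$, the map $f$ restricts to
\[
f:(\partial X_x^{(N)},d_x)\to(\partial Y_y^{(N')},d_y),
\]
where $N'$ does not depend on $T,x,y$.

\begin{defn}
We say that $f$ has one of the properties below if, for all $N_0$ and $N$, these restrictions have it with constants and functions independent of $T,x,y$.
\begin{itemize}
\item \emph{Equicontinuous}: $d_y(fa,fb)\le\omega(d_x(a,b))$, where $\omega(t)\to0$ as $t\to0$.
\item \emph{H\"older}: $d_y(fa,fb)\le Cd_x(a,b)^\alpha$, where $\alpha>0$. The map is \emph{bih\"older} if also $d_x(a,b)\le Cd_y(fa,fb)^\alpha$.
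\item \emph{Quasisymmetric}: $d_y(fa,fb)/d_y(fa,fc)\le\psi(d_x(a,b)/d_x(a,c))$ for distinct $a,b,c$, where $\psi$ is an increasing homeomorphism of $(0,\infty)$.
\item \emph{Strongly quasi-conformal}: each annulus $\{t\le d_x(a,\cdot)\le rt\}$ is mapped into an annulus $\{t'\le d_y(fa,\cdot)\le\phi(r)t'\}$.
\end{itemize}
\end{defn}

The bih\"older, quasisymmetric and strongly quasi-conformal conditions are those of \cite{Liu}. The absolute cross-ratio of an $N$-stable quadruple $(a,b,c,d)$ of distinct boundary points is the distance between $E(\{a,b,c\})$ and $E(\{a,c,d\})$, up to an error depending on $N$. As in \cite{CCM}, the map $f$ is \emph{quasi-M\"obius} if, for each $N$, the absolute cross-ratio of the image of such a quadruple is bounded by a nondecreasing function of its own absolute cross-ratio.

Suppose that $f$ is bistable. By \eqref{visual}, $f^{-1}$ is equicontinuous if and only if for all $N$ and $s$ there is $s'$ such that
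\begin{equation}\label{E}
\gp abx\le s\quad\Longrightarrow\quad\gp{fa}{fb}y\le s'
\end{equation}
whenever $T\cup\{a,b\}\subset\mb X$ is $N$-stable, $x\in E(T)$ and $y\in E(f(T))$. Equicontinuity of $f$ is the same statement with the two products interchanged.

\begin{prop}\label{compare}
Let $f$ be bistable.
\begin{enumerate}
\item If $f$ is H\"older or quasisymmetric, then $f$ is equicontinuous.
\item If $f$ is bih\"older, quasisymmetric, strongly quasi-conformal or quasi-M\"obius, then $f^{-1}$ is equicontinuous.
\end{enumerate}
\end{prop}

\begin{proof}
The H\"older and bih\"older cases are immediate. The other arguments are adapted from \cite[Section 4]{Liu} and \cite[Section 4]{CCM}. Take $N,T,a,b,x,y$ as in \eqref{E}. There is $\mu>0$, depending only on $N$ and $f$, such that the points of $T$ are at least $2\mu$ apart for $d_x$, and those of $f(T)$ are at least $2\mu$ apart for $d_y$. Two points $c,c'\in T$ are at distance at least $\mu$ from $a$.

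If $f$ is quasisymmetric and $0<d_x(a,b)<\mu$, then $d_y(fa,fb)\le\psi(d_x(a,b)/\mu)$. This proves (1).

For (2), suppose that $d_x(a,b)\ge\nu$, where $0<\nu\le\mu$. We need a lower bound for $d_y(fa,fb)$. A quasisymmetric map is strongly quasi-conformal, so two cases remain.

Suppose that $f$ is strongly quasi-conformal. The points $b,c,c'$ lie in $\{\nu\le d_x(a,\cdot)\le1\}$. One of $fc,fc'$ is at distance at least $\mu$ from $fa$. Hence $d_y(fa,fb)\ge\mu/\phi(1/\nu)$.

Suppose that $f$ is quasi-M\"obius. One of $c,c'$, say $c$, is at distance at least $\mu$ from $b$. Then $x$ is an $s$-center of each of $T$, $\{a,c,c'\}$ and $\{a,b,c\}$, with $s$ depending only on $N$ and $\nu$. Two consecutive triples in this list either coincide or form a quadruple of bounded cross-ratio. So $y$ is at bounded distance from $E(\{fa,fb,fc\})$, which bounds $\gp{fa}{fb}y$.
\end{proof}

\begin{eg}\label{onesided}
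A $2$-stable bih\"older homeomorphism need not be induced by a quasi-isometry. A double spiral gives a $1$-Lipschitz bijection $\bbZ\to\bbZ^2$, and hence a $1$-Lipschitz bijection $\beta:\bbZ^2\to\bbZ^3$ with $\beta(0)=0$. Applying $\beta$ to each syllable defines a bijection $h:\bbZ^2*\bbZ^2\to\bbZ^3*\bbZ^3$.

In both groups, a family of geodesics is uniformly Morse exactly when its syllables have bounded length. The Morse boundary consists of the infinite reduced words with bounded syllables, and each set of words with a given bound carries the product topology. So $h$ induces a homeomorphism $f$ of Morse boundaries. The map $h$ preserves the number of syllables between two points and does not lengthen them. On an $N$-stable set, distance is comparable to the number of syllables, with constants depending on $N$. Hence $f$ is $2$-stable, bih\"older and quasi-M\"obius. But the two groups have asymptotic dimensions $2$ and $3$, so they are not quasi-isometric.
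\end{eg}

\section{From the Boundary to the Interior}

\subsection{One-sided estimates}
A space has \emph{bounded geometry} if there is $r_0$ such that, for each $R$, the $r_0$-separated subsets of $R$-balls have bounded cardinality. Proper cocompact spaces have bounded geometry. In the next proof a packing argument replaces the missing estimate on the inverse map. Packing plays a similar role in the work of Tukia and V\"ais\"al\"a on weak quasisymmetries \cite{TV}.

\begin{thm}\label{one}
Let $X$ and $Y$ be center-exhaustive, and let $f:\mb X\to\mb Y$ be a bistable bijection with $f^{-1}$ equicontinuous. Suppose that $Y$ has bounded geometry, or that $f$ is equicontinuous. Then $F|_X$ is a quasi-isometry which induces $f$.
\end{thm}

\begin{proof}
Apply \eqref{E} to the triples $T_x$. We find that for all $N$ and $s$ there is $s'$ such that
\begin{equation}\label{P}
\gp abx\le s\quad\Longrightarrow\quad\gp{fa}{fb}{F(x)}\le s'
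\end{equation}
whenever $x\in X$, $a,b\in\mb X$ and $a\sim_Nb$. In particular, $F$ takes $s$-centers of an $N$-stable triple $T\subset\mb X$ to $s'$-centers of $f(T)$.

If $d(x,x')\le1$, then $F(x)$ and $F(x')$ are therefore both centers of $f(T_x)$ with a uniform constant. By Lemma \ref{tree}(4), $F$ is coarsely Lipschitz. Likewise $FF'(y)$ and $y$ are both centers of $T_y$, so $FF'$ is at bounded distance from the identity of $Y$. Since the spaces are geodesic, $F$ is a quasi-isometry once we prove the following.

\medskip
{\bf Claim.} If $d(F(x),F(x'))\le r$, then $D=d(x,x')$ is bounded in terms of $r$.
\medskip

The constants below may depend on $r$, but not on $x$ or $x'$. By Lemma \ref{ext}, $x\sim x'$ uniformly. Let $\sigma:[0,D]\to X$ be a geodesic from $x$ to $x'$. The set $S=\sigma\cup\bigcup_{z\in\sigma}T_z$ is uniformly stable, and so is $F(S)$ together with all geodesics between its points. Choose $\delta$ as in Lemma \ref{tree} for both sets, large enough that each $z$ is a $\delta$-center of $T_z$. Put $y=F(x)$. Then $y$ is a $\delta$-center of $f(T_x)$ and an $(r+\delta)$-center of $f(T_{x'})$.

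If $f$ is equicontinuous, it follows that $x$ is a center of $T_{x'}$ with a bounded constant. Lemma \ref{tree}(4) then proves the claim. So assume that $Y$ has bounded geometry.

\emph{Step 1: $F$ maps almost all of $\sigma$ into a bounded ball.}
By \eqref{ends}, there are distinct $a_1,a_2\in T_x$ with $\tau(a_i)\le2\delta$, and distinct $b_1,b_2\in T_{x'}$ with $\tau(b_j)\ge D-3\delta$. Let $3\delta\le t\le D-4\delta$ and put $w=F(\sigma(t))$. Let $s'$ be given by \eqref{P} for the gauge of $S$ and $s=\delta$. By Lemma \ref{tree}(3),
\[
\gp{fa_i}{fb_j}w\le s'\qquad\text{for all }i,j.
\]
By Lemma \ref{tree}(1), some $i$ has $\gp{fa_i}wy\le2\delta$ and some $j$ has $\gp{fb_j}wy\le r+2\delta$. By Lemma \ref{tree}(2), both $\gp y{fa_i}w$ and $\gp y{fb_j}w$ are then at least $d(y,w)-r-3\delta$. Hence $s'\ge d(y,w)-r-4\delta$. With $\rho=s'+r+4\delta$, we have shown that
\begin{equation}\label{ball}
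F(\sigma(t))\in B(y,\rho)\qquad\text{for }3\delta\le t\le D-4\delta.
\end{equation}

\emph{Step 2: packing.}
Put $t_k=8\delta k$ for those $k\ge1$ with $8\delta k\le D-4\delta$, and let $z_k=\sigma(t_k)$. By Lemma \ref{tree}(1), some $c_k\in T_{z_k}$ satisfies both $\gp{c_k}x{z_k}\le2\delta$ and $\gp{c_k}{x'}{z_k}\le2\delta$. Using Lemma \ref{tree}(2) for the lower bound, we get
\[
t_k-3\delta\le\tau(c_k)\le t_k+2\delta.
\]
For $k<l$, Lemma \ref{tree}(3) shows that geodesics from $c_k$ to $c_l$ pass within $\delta$ of $\sigma(t_k+4\delta)$. By \eqref{P} and \eqref{ball},
\[
\gp{fc_k}{fc_l}y\le s'+\rho.
\]
Let $w_k$ be the point at distance $R=s'+\rho+r_0+3\delta+1$ from $y$ on a ray to $fc_k$. Then $\gp{w_k}{fc_k}y\ge R-\delta$ by Lemma \ref{tree}(2). If $d(w_k,w_l)\le r_0$, two applications of Lemma \ref{tree}(1) would give $\gp{fc_k}{fc_l}y\ge R-r_0-3\delta>s'+\rho$. So the points $w_k$ are $r_0$-separated in $B(y,R)$. Their number is bounded, and hence so is $D$. This proves the claim.

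It remains to identify the boundary map of $h=F|_X$. Let $a\ne b$ be points of $\mb X$. By \eqref{P}, $h$ maps a geodesic from $a$ to $b$ into a bounded neighborhood of a geodesic from $fa$ to $fb$. Thus $\{\mb h(a),\mb h(b)\}=\{fa,fb\}$. Comparing with the same equality for $a$ and a third point gives $\mb h(a)=fa$.
\end{proof}

\begin{rmk}\label{ce}
Quasi-isometries of arbitrary proper geodesic spaces induce maps satisfying (2)--(6) of Theorem \ref{main} \cite{CCM,Liu}. So Theorem \ref{one} and Proposition \ref{compare} show that (1)--(6) are equivalent for center-exhaustive spaces of bounded geometry. For arbitrary center-exhaustive spaces, the setting of \cite{HL}, they show that a bistable bijection is induced by a quasi-isometry as soon as it is bih\"older, or quasisymmetric, or equicontinuous with equicontinuous inverse.

One-sided equicontinuity does require bounded geometry. To see this, collapse a family of disjoint segments of unbounded lengths in a regular trivalent tree. The quotient is a center-exhaustive tree of unbounded valence, and the induced boundary map satisfies \eqref{E}.
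\end{rmk}

\subsection{Inseparable spaces}
Without a metric condition, $F$ need not be coarsely Lipschitz. The key point is that it can be corrected. We prove the following proposition in Section \ref{keyproof}.

\begin{prop}\label{key}
Let $X$ and $Y$ be cocompact with $|\mb X|\ge3$, and let $F$ be the extension of a bistable bijection. If $X$ satisfies \textup{(D)}, then there is a coarsely Lipschitz map $h:X\to Y$ with $h(x)\sim F(x)$ uniformly.
\end{prop}

To apply this in both directions, we transfer (D) to $Y$.

\begin{lem}\label{transfer}
Under the hypotheses of Proposition \ref{key}, $Y$ satisfies \textup{(D)}.
\end{lem}

\begin{proof}
By Lemma \ref{ext}, preimages of stable sets under $F$ and $F'$ are stable. In particular, $Y$ is not stable.

Choose $N$ such that $y\sim_NFF'(y)$ for all $y$, and $F(x)\sim_NF(x')$ whenever $d(x,x')\le1$. Let $K\subset Y$ be stable. Let $K_1\subset Y$ be the set of endpoints of those geodesic segments which meet $K$ and join two $\sim_N$-related points. Then $K_1$ is stable. Apply (D) in $X$ to $F^{-1}(K_1)$ to get a stable set $K_2$. Put $K'=(F')^{-1}(K_2)$.

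Let $y,y'\in Y\setminus K'$. Then $F'(y)$ and $F'(y')$ are joined by a path missing $F^{-1}(K_1)$. Choose points $F'(y)=x_0,\dots,x_k=F'(y')$ on it with $d(x_i,x_{i+1})\le1$. Join consecutive terms of $y,F(x_0),\dots,F(x_k),y'$ by geodesics. Each of these has $\sim_N$-related endpoints, at least one of which is outside $K_1$. So none of them meets $K$.
\end{proof}

\begin{thm}\label{rigid}
Let $X$ and $Y$ be cocompact, with $X$ inseparable and $|\mb X|\ge3$. Every bistable bijection $f:\mb X\to\mb Y$ is close to $\mb h$ for some quasi-isometry $h:X\to Y$. If $f$ is continuous, then $f=\mb h$.
\end{thm}

\begin{proof}
By Lemmas \ref{D} and \ref{transfer}, both spaces satisfy (D). In particular, neither is hyperbolic. Proposition \ref{key} gives coarsely Lipschitz maps $h:X\to Y$ and $h':Y\to X$ with $h(x)\sim F(x)$ and $h'(y)\sim F'(y)$ uniformly. By Lemma \ref{ext},
\[
h'h(x)\sim F'h(x)\sim F'F(x)\sim x
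\]
uniformly. Say $h'h(x)\sim_Nx$ for all $x$. By Lemma \ref{bad}, each $x$ is at uniformly bounded distance from a point $x'$ with $x'\not\sim_{N^*}x$. The distance $d(h'h(x),h'h(x'))$ is then uniformly bounded too. Lemma \ref{neck}(2) now bounds $d(x,h'h(x))$. The same argument applies to $hh'$, so $h$ is a quasi-isometry.

For a fixed gauge $M$ and pairs $a\sim_Mx$, we have $f(a)\sim F(x)\sim h(x)\sim\mb h(a)$ uniformly. Thus $f$ is close to $\mb h$.

Now assume that $f$ is continuous, and put $g=(\mb h)^{-1}\circ f$. Then $g$ is continuous, and $g(a_x)\sim a_x\sim x$ uniformly. Let $\xi\in\mb X$, and let $\gamma$ be a ray from $o$ to $\xi$. Choose $M$ such that $o\sim_M\xi$, and such that $x\sim_Ma_x$ and $x\sim_Mg(a_x)$ for all $x$. By Lemma \ref{bad}, there are $r$ and points $x_n\in B(\gamma(n),r)$ with
\begin{equation}\label{off}
x_n\not\sim_{M^*}\gamma(n).
\end{equation}

We claim that every sequence $b_n\in\mb X$ with $b_n\sim_Mx_n$ converges to $\xi$. The points $o,\xi,x_n,b_n$ all lie in one stable set; let $\delta$ be its constant. Lemma \ref{tree}(2) gives $\gp{x_n}\xi o\ge n-2r-\delta$. Suppose that $\gp{b_n}\xi o\le s$ for infinitely many $n$. For large such $n$, Lemma \ref{tree}(1) gives $\gp{x_n}{b_n}o\le s+\delta$. So some ray from $x_n$ to $b_n$ passes within $r$ of $\gamma(n)$ and within $s+\delta$ of $\gamma(0)$. Once $n\ge L(M,r+s+\delta)$, Lemma \ref{neck}(1), applied to this ray and $\gamma$, contradicts \eqref{off}. This proves the claim.

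Thus $a_{x_n}\to\xi$ and $g(a_{x_n})\to\xi$. By continuity, $g(\xi)=\xi$.
\end{proof}

\begin{rmk}
The Cashen--Mackay topology \cite{CM} is Hausdorff, is coarser than the direct limit topology, and is preserved by quasi-isometries. The end of the proof therefore also works when $f$ is continuous for that topology. So Theorem \ref{main} holds for it as well.
\end{rmk}

\subsection{Main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{old}, (1) implies all the other conditions. By Proposition \ref{compare}, each of (2)--(6) makes $f$ or $f^{-1}$ equicontinuous. Both spaces are center-exhaustive and have bounded geometry. So Theorem \ref{one}, applied to $f^{-1}$ or to $f$, gives (1). If $X$ is inseparable, then (7) implies (1) by Theorem \ref{rigid}.
\end{proof}

\subsection{Proof of Proposition \ref{key}}\label{keyproof}
A \emph{chain} is a finite sequence of points of $X$ in which consecutive points are at distance at most $1$. We first make (D) uniform.

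\begin{lem}\label{detour}
Let $X$ be cocompact and satisfy \textup{(D)}. For every $N$ there are a gauge $N^+\ge N$ and a function $r\mapsto\ell(N,r)$ with the following property. If $u,v\in B(w,r)$ and neither is $\sim_{N^+}$-related to $w$, then there is a chain from $u$ to $v$ with at most $\ell(N,r)$ points, none of which is $\sim_N$-related to $w$.
\end{lem}

\begin{proof}
We may assume that $w\in B(o,R_0)$. Let $K$ be the stable set of points of $X$ which are $\sim_N$-related to a point of $B(o,R_0)$. Let $K'\supset K$ be given by (D). Choose $N^+\ge N$ so that $\mathcal N_1(K')$ is $N^+$-stable.

Given $r$, choose a finite $1$-dense subset $Z$ of $B(o,r+R_0)$. For each pair of points of $Z\setminus K'$, fix a chain in $X\setminus K$ joining them. The points $u$ and $v$ lie outside $\mathcal N_1(K')$, so each is within $1$ of a point of $Z\setminus K'$. Add $u$ and $v$ to the ends of the corresponding chain. Only finitely many chains were fixed, so the number of points is bounded.
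\end{proof}

We will define $h(x)$ as a center of the image of three points near $x$ whose pairwise gauges are very large. If $h(x)$ and $h(x')$ were far apart for nearby $x$ and $x'$, a long segment of $Y$ would separate the two image triples. Lemma \ref{neck} would then force a whole family of chains between the triples through one stable set of small gauge, and Lemma \ref{detour} rules this out. The argument is modeled on the familiar fact that a one-ended piece must lie essentially on one side of a bounded cut, as in \cite{PW}.

\begin{proof}[Proof of Proposition \ref{key}]
Using Lemmas \ref{ext} and \ref{basic}, choose gauges in the following order:
\begin{itemize}
\item $N_1$, such that $d(w,w')\le1$ implies $F(w)\sim_{N_1}F(w')$;
\item $N_2$, such that $F(w)\sim_{N_1^*}F(w')$ implies $w\sim_{N_2}w'$;
\item $N_3=N_2^+$, from Lemma \ref{detour};
\item $M\ge N_3$, such that $p\sim_{N_3}w\sim_{N_3}q$ implies $p\sim_Mq$.
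\end{itemize}
By Lemma \ref{bad}, there is $r$ such that each ball $B(x,r)$ contains a triple $P_x$ with no two points $\sim_M$-related. By the choice of $M$,
\begin{equation}\label{atmost}
\text{each $w\in X$ is $\sim_{N_3}$-related to at most one point of $P_x$.}
\end{equation}
By the choice of $N_2$, the map $F$ is injective on $P_x$. Choose
\[
h(x)\in E(F(P_x)).
\]
The sets $F(P_x\cup\{x\})$ are uniformly stable, so $h(x)\sim F(x)$ uniformly. It remains to bound $D=d(h(x),h(x'))$ when $d(x,x')\le1$.

\emph{Step 1: a finite set of chains.}
Join each point of $P_x$ to each point of $P_{x'}$ by a chain of at most $2r+3$ points along a geodesic. Let $V_0\subset B(x,3r+1)$ be the set of points of these nine chains. Now consider all $w\in V_0$, $p\in P_x$ and $p'\in P_{x'}$ such that neither $p$ nor $p'$ is $\sim_{N_3}$-related to $w$. For each such choice, Lemma \ref{detour} gives a chain $c(w,p,p')$ from $p$ to $p'$. It has at most $\ell(N_2,4r+2)$ points, and none of them is $\sim_{N_2}$-related to $w$.

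Let $V$ be the union of $V_0$ and all these chains. There is an integer $n$, independent of $x$ and $x'$, such that $|V|\le n$ and $V\subset B(x,n)$. Hence $F(V)\cup\{h(x),h(x')\}$ is stable, with a gauge independent of $x$ and $x'$. Let $\delta$ be its constant from Lemma \ref{tree}, and put $L=L(N_1,\delta)$. We show that
\[
D<5\delta+(n+1)(L+2\delta).
\]

\emph{Step 2: a cut.}
Suppose not. Let $\sigma:[0,D]\to Y$ be a geodesic from $h(x)$ to $h(x')$, and let $\tau$ be as in Lemma \ref{tree}. The interval $[2\delta,D-3\delta]$ contains $n+1$ disjoint open intervals of length $L+2\delta$. One of them, say $(t-\delta,t+L+\delta)$, contains none of the numbers $\tau(F(w))$ with $w\in V$.

Call $w\in V$ \emph{low} if $\tau(F(w))\le t-\delta$, and \emph{high} if $\tau(F(w))\ge t+L+\delta$. Every point of $V$ is low or high. By \eqref{ends}, two points of $P_x$ are low and two points of $P_{x'}$ are high.

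Let $W$ be the set of low points which are within distance $1$ of a high point. Let $w\in W$, and let $w'$ be such a high point. Then $F(w)\sim_{N_1}F(w')$. By Lemma \ref{tree}(3), a geodesic from $F(w)$ to $F(w')$ passes within $\delta$ of both $\sigma(t)$ and $\sigma(t+L)$. Lemma \ref{neck}(1) applies to any two of these geodesics, so $F(W)$ is $N_1^*$-stable. Therefore $W$ is $N_2$-stable.

\emph{Step 3: a chain avoiding the cut.}
Every chain in $V$ from a low point to a high point meets $W$. One of the nine original chains is of this kind, so there is $w\in W\cap V_0$. By \eqref{atmost}, there are a low point $p\in P_x$ and a high point $p'\in P_{x'}$, neither of which is $\sim_{N_3}$-related to $w$. The chain $c(w,p,p')$ lies in $V$, so it contains a point of $W$. That point is $\sim_{N_2}$-related to $w$, contrary to the choice of $c(w,p,p')$.
\end{proof}

\section{Separation by Stable Sets}

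\subsection{Spaces which are separated}
When a stable set separates $X$, we can find infinitely many disjoint translates of one side and permute them. The argument for disjointness is borrowed from the classical theory of ends.

\begin{prop}\label{flex}
Let $X$ be cocompact and not hyperbolic, with $|\mb X|\ge3$. Suppose that a stable set $K$ coarsely separates $X$. Then there is a bistable bijection $f$ of $\mb X$ which is not close to the boundary map of any quasi-isometry. If $K$ is bounded, then $f$ can be taken to be a homeomorphism.
\end{prop}

\begin{proof}
Write $X\setminus K=A\sqcup B$ as in Definition \ref{sepdef}. Both $A$ and $B$ contain arbitrarily large balls, so neither is stable, by Lemma \ref{bad}. Replace $K$ by the closure of the union of all geodesics from $o$ to points of $K$, and remove the new points from $A$ and $B$. Now $K$ is closed, stable and path connected, and it contains $o$. It is still bounded if it was before. The sets $A$ and $B$ are still not stable.

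\emph{Step 1: disjoint translates.}
Let $\gamma$ be a ray from $o$ to a point $\xi\in\mb X$. Choose $N_0$ so that $K$ and $\gamma\cup\{\xi\}$ are $N_0$-stable. Choose $N_1\ge N_0$ so that the union of two intersecting $N_0$-stable sets is $N_1$-stable. Let $r$ be given by Lemma \ref{bad} for the gauge $N_1^*$. For $n\ge1$, put $z_n=\gamma(nL(N_1,r))$, and choose $g_n\in G$ so that $x_n=g_no$ satisfies
\[
d(x_n,z_n)\le r,\qquad x_n\not\sim_{N_1^*}z_n.
\]
The set $Z=\{o,x_1,x_2,\dots\}$ is stable, since it lies in $\mathcal N_r(\gamma)$.

The set $g_mK$ misses $\gamma$, since otherwise $x_m\sim_{N_1}z_m$. For $n\ne m$, it also misses $[z_n,x_n]\cup g_nK$. Indeed, otherwise $x_m\sim_{N_1}w$ for some $w\in[z_n,x_n]$, and Lemma \ref{neck}(1), applied to $[x_m,w]$ and $\gamma$, gives $x_m\sim_{N_1^*}z_m$.

In particular $o\notin g_mK$. After passing to a subsequence and possibly exchanging $A$ and $B$, we may assume that $o\in g_mB$ for all $m$. For $n\ne m$, the path connected set $\gamma\cup[z_n,x_n]\cup g_nK$ contains $o$ and misses $g_mK$. Hence $g_nK\subset g_mB$.

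It follows that the sets $g_nA$ are pairwise disjoint. Otherwise, follow a path from a point of $g_nA\cap g_mA$ to $o$, until it first meets $g_nK\cup g_mK$. If it meets $g_nK$, say, then the meeting point lies in $g_nK\cap g_mA$, which is empty.

\emph{Step 2: the boundary of one side.}
Let $\widehat A$ be the set of $a\in\mb X$ such that every ray to $a$ eventually stays in $A$. The sets $g_n\widehat A$ are pairwise disjoint. We claim that for every $N$ there is $N'$ such that
\begin{equation}\label{cut}
u\in A\cup\widehat A,\quad b\in\mb X\setminus\widehat A,\quad u\sim_Nb\qquad\Longrightarrow\qquad\{u,b,o\}\text{ is $N'$-stable}.
\end{equation}
Let $\alpha$ be a geodesic from $u$ to $b$; it meets $A$. Let $\beta$ be a ray to $b$ with points outside $A$ arbitrarily far out. By Lemma \ref{middle}, there are $m\in\alpha$ and $w\in\beta$, as far out towards $b$ as we like, with $d(m,w)\le C_N$. Consider the union of $\alpha$, a geodesic $[m,w]$, and the part of $\beta$ after $w$. It is path connected and meets both $A$ and $X\setminus A$, so it meets $K$. Together with $u$ and $b$, it is stable with a gauge depending only on $N$. This proves \eqref{cut}. If $K$ is bounded, taking $m$ and $w$ far out shows that $\alpha$ itself meets $K$.

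\emph{Step 3: the map.}
Since $d(o,x_n)\to\infty$, there is a permutation $\pi$ of the indices for which $d(o,x_{\pi(n)})/(1+d(o,x_n))$ is unbounded. Define
\[
f=g_{\pi(n)}g_n^{-1}\ \text{ on }g_n\widehat A,\qquad f=\mathrm{id}\ \text{ on }\mb X\setminus\textstyle\bigcup_ng_n\widehat A.
\]
This is a bijection, and its inverse has the same form.

Fix $N$ and let $a\sim_Nb$. If $a$ and $b$ lie in the same part of this partition, then $fa\sim_Nfb$. Otherwise one of them lies in some $g_n\widehat A$ and the other does not. By \eqref{cut}, the set $\{a,b\}\cup Z$ is then $N''$-stable, where $N''$ depends only on $N$. Each $c\in\{a,b\}$ is either fixed by $f$, or lies in some $g_k\widehat A$ and satisfies $f(c)\sim_{N''}x_{\pi(k)}$. Thus $fa\sim fb$ uniformly. So $f$ is bistable.

\emph{Step 4: $f$ is not close to any $\mb h$.}
Suppose that $f$ is close to $\mb h$ for a quasi-isometry $h$. Uniformly over all $n$ and all $x$ with $a_x\in\widehat A$,
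\[
h(g_nx)\sim\mb h(g_na_x)\sim f(g_na_x)=g_{\pi(n)}a_x\sim g_{\pi(n)}x.
\]
Say $h(g_nx)\sim_Mg_{\pi(n)}x$. By \eqref{cut}, the set $\{x\in A:a_x\notin\widehat A\}$ is stable. Since $A$ is not stable, there are $x,x'\in A$ with $a_x,a_{x'}\in\widehat A$ and $x\not\sim_{M^*}x'$. Apply Lemma \ref{neck}(2) to the pairs $(g_{\pi(n)}x,h(g_nx))$ and $(g_{\pi(n)}x',h(g_nx'))$. It bounds $d(g_{\pi(n)}x,h(g_nx))$ independently of $n$. Hence $d(o,x_{\pi(n)})\le C(1+d(o,x_n))$ for some $C$, contrary to the choice of $\pi$.

\emph{Step 5: continuity when $K$ is bounded.}
The Morse boundary is a direct limit of metrizable spaces, so it suffices to consider a convergent sequence $b_k\to b$. Fix $n$. Geodesics from $g_n\widehat A$ to its complement meet the bounded set $g_nK$. So for large $k$, we have $b_k\in g_n\widehat A$ if and only if $b\in g_n\widehat A$.

After passing to subsequences, the only case in which $f(b_k)\to f(b)$ is not immediate is the following: $b$ lies in no $g_n\widehat A$, and $b_k\in g_{n_k}\widehat A$ with $n_k\to\infty$. A ray from $o$ to $b_k$ then meets $g_{n_k}K$, so it passes at bounded distance from $z_{n_k}$. Hence $b_k\to\xi$, and $b=\xi=f(b)$. The set $\{f(b_k)\}$ is stable, so the same argument gives $f(b_k)\to\xi$. Thus $f$ is continuous, and so is $f^{-1}$.
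\end{proof}

\begin{proof}[Proof of Theorem \ref{coarse}]
Theorem \ref{rigid} shows that (1) implies (2), and (3) is a special case of (2). Proposition \ref{flex} shows that (3) implies (1).
\end{proof}

\subsection{Groups which are inseparable}
Quasi-isometries preserve stable sets and, after passing to neighborhoods, coarse separation. So inseparability makes sense for a finitely generated group $G$. Call a subgroup $P\le G$ \emph{Morse-finite} if, for each $N$, only finitely many $p\in P$ satisfy $1\sim_Np$.

\begin{lem}\label{Z2}
Every subgroup $P\cong\bbZ^2$ of a finitely generated group is Morse-finite, whether or not it is distorted.
\end{lem}

\begin{proof}
Suppose that $1\sim_Np$ for infinitely many $p\in P$. Given $r$, choose such a $p$ with $|p|>6r+2C_N$. Let $\alpha$ be a geodesic from $1$ to $p$, with midpoint $m$. Let $q\in P$ with $|q|\le r$. The geodesic $q\alpha$ has endpoints $q$ and $qp=pq$, which are within $r$ of those of $\alpha$. By Lemma \ref{middle}, there is an integer $t$ with $d(q\alpha(t),m)\le C_N+1$. It satisfies $|t-|p|/2|\le r+C_N+1$.

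The element $q$ is determined by $t$ and the vertex $q\alpha(t)$. So the number of $q\in P$ with $|q|\le r$ grows at most linearly in $r$. But this number grows at least quadratically, since $P\cong\bbZ^2$.
\end{proof}

The hypothesis of the next proposition is modeled on the criteria for failure of relative hyperbolicity in \cite{AAS,BDM}.

\begin{prop}\label{network}
Let $P_1,\dots,P_k$ be finitely generated, one-ended, Morse-finite subgroups which generate a subgroup of finite index in $G$. Join $i$ to $j$ when $P_i\cap P_j$ is infinite, and suppose that the resulting graph is connected. Then $G$ is inseparable.
\end{prop}

\begin{proof}
We may assume that the $P_i$ generate $G$, and use the Cayley graph $X$ for a union of finite generating sets of the $P_i$. Let $K\subset X$ be stable and nonempty. By Morse-finiteness, the sets $gP_i\cap\mathcal N_1(K)$ have uniformly bounded diameter in the word metric of $P_i$. Since $P_i$ is one-ended, there is $\rho$, independent of $g$ and $i$, with the following property: apart from a finite subset of $\mathcal N_\rho(K)$, the coset $gP_i$ lies in one path component $C(gP_i)$ of $X\setminus K$.

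If $P_i\cap P_j$ is infinite, then $C(gP_i)=C(gP_j)$. So $C(gP_i)$ depends only on $g$. It does not change when $g$ is multiplied on the right by an element of any $P_i$, so it does not depend on $g$ either. Thus $X\setminus\mathcal N_{\rho+1}(K)$ lies in one path component of $X\setminus K$, and $K$ does not coarsely separate $X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{groups}]
The mapping class groups in question and $\Out(F_n)$ are acylindrically hyperbolic, so their Morse boundaries are infinite; see \cite{Sis} and \cite[Section 1]{HL}.

Call two elements \emph{adjacent} if they generate a copy of $\bbZ^2$. Suppose that a finite set of at least two elements generates a subgroup of finite index in $G$ and is connected under adjacency. Then Lemma \ref{Z2} and Proposition \ref{network}, applied to the subgroups generated by adjacent pairs, show that $G$ is inseparable. We exhibit such a set in each case.

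For a mapping class group, finitely many Dehn twists generate a subgroup of finite index. Twists about disjoint, non-isotopic essential curves are adjacent, and the curve graph is connected when $3g-3+n\ge2$; see \cite{FM}. So finitely many more twists make the set connected.

For $\Out(F_n)$, the transvections $\rho_{ij}:x_i\mapsto x_ix_j$ and $\lambda_{ij}:x_i\mapsto x_jx_i$ generate a subgroup of index two. When $n\ge3$, $\rho_{ij}$ is adjacent to $\lambda_{ik}$ for all $j,k\ne i$, and to $\rho_{kj}$ for distinct $i,j,k$. So this set is connected.

For an Artin group, consider an edge $\{s,t\}$ of the defining graph, with label $m<\infty$. By \cite{vdL}, the elements $s$ and $t$ generate the corresponding two-generator Artin group. If $m=2$, they are adjacent. If $m\ge3$, both are adjacent to its central element $(st)^m$. So the standard generators together with these elements form a connected set.

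The statements about $H$ now follow from Theorem \ref{rigid}. For the last statement we use \cite[Theorem 1.1]{BKMM}: if $3g-3+n\ge2$ and $(g,n)\ne(1,2)$, every self-quasi-isometry of the extended mapping class group is at bounded distance from a left multiplication.
\end{proof}

\end{document}
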